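\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lv}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Levi Problem on Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Levi problem for open subsets of $\PP^1$-bundles over compact Riemann surfaces, with no assumption on the genus, the bundle or the boundary. A locally Stein domain that is not Stein is a union of fibres, or a union of leaves of a flat unitary connection, or contains a punctured neighborhood of a negative section. It follows that every increasing union of Stein open subsets of such a surface is Stein.
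\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An open subset $D$ of a complex manifold is \emph{locally Stein} if every point of the manifold has a neighborhood whose intersection with $D$ is Stein. The Levi problem asks which locally Stein sets are Stein. We study it on a \emph{ruled surface}
$$\pi: S=\PP(V)\longrightarrow B,$$
where $V$ is a holomorphic vector bundle of rank two on a compact Riemann surface $B$. These surfaces are of three types (see \cite[V.2]{Ha} and \cite{NS}).

\smallskip
\noindent(F) The bundle $V$ is polystable. Then $S$ is a flat bundle whose monodromy acts on $\PP^1$ by rotations of the sphere. We fix such a structure, and call the leaves of its horizontal foliation the \emph{leaves} of $S$.

\noindent(N) The bundle is semistable but not polystable. Then there is a section $A$ with $A^2=0$, and $S\setminus A$ is an affine bundle with no holomorphic section.

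\noindent(U) The bundle is unstable. Then there is a unique section $A$ with $A^2<0$.
\smallskip

A union of fibres is obviously never Stein. There are two other sources of examples.

\begin{example}
Let $S$ be the compactification of a flat unitary line bundle, and let $D$ be the unit disk bundle. Holomorphic functions on $D$ are constant on each leaf, since the leaf has compact closure. If the line bundle is not torsion, they are constant on $D$. This phenomenon was found by H.~Grauert \cite{G2}.
\end{example}

\begin{example}
In type (U) the section $A$ can be contracted to a normal point \cite{G1}, so it has strictly pseudoconvex neighborhoods $N$. Neither $N$ nor $N\setminus A$ is Stein, and both are locally Stein. The second does not even have a plurisubharmonic exhaustion function.
\end{example}

Our main result is that nothing else can happen.

\medskip
\noindent{\bf Theorem~\ref{main}}\ {\em
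Let $D\ne S$ be a connected, locally Stein open subset of a ruled surface $S$. Then $D$ fails to be Stein if and only if one of the following holds.

(i) $D$ is a union of fibres.

(ii) $S$ is of type (F) and $D$ is a union of leaves.

(iii) $S$ is of type (U) and $A\subset D$. In this case contracting $A$ turns $D$ into a Stein space.

(iv) $S$ is of type (U) and $D=D'\setminus A$, where $D'=S$ or $D'$ is as in (iii).}
\medskip

In particular, in type (N), and in type (F) with dense monodromy, a locally Stein domain is Stein as soon as it contains no fibre. We also obtain a Behnke--Stein theorem.

\medskip
\noindent{\bf Corollary~\ref{union}}\ {\em
An increasing union of Stein open subsets of a ruled surface is Stein.}
\medskip

The Levi problem was solved over Stein manifolds by F.~Docquier and Grauert \cite{DG}, and over projective space by R.~Fujita \cite{Fu} and A.~Takeuchi \cite{T1}. A.~Hirschowitz treated manifolds whose tangent bundle is generated by global vector fields \cite{Hi}. The work closest to ours is that of S.~Ivashkovych, C.~Miebach and V.~Shevchishin \cite{IMS}. They use symmetries to solve the problem over Hirzebruch surfaces, which is the case $B=\PP^1$, and, with a theorem of J.~Brun \cite{Br}, in certain products of curves. K.~Diederich and T.~Ohsawa studied domains with real analytic boundary in surfaces \cite{DO1}, and disk bundles \cite{DO2}. A general ruled surface over a curve of genus at least two has no non-zero holomorphic vector field, and we allow arbitrary boundaries. Together with \cite{Fu,T1}, Theorem~\ref{main} settles the problem for open subsets of all minimal projective surfaces of Kodaira dimension $-\infty$.

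Section~\ref{s1} collects facts about pseudoconcave sets. In Section~\ref{s2} we measure the distance to the boundary along the fibres. This is enough unless $S\setminus D$ contains $A$ or a leaf. For the remaining cases we show in Section~\ref{s3} that one can also measure a little in the horizontal direction, at a cost that is purely vertical. Section~\ref{s4} deals with the neighborhood of a negative section, and Section~\ref{s5} contains the proof of the classification.

\section{Pseudoconcave sets}\label{s1}

We abbreviate plurisubharmonic to psh; psh functions are only assumed upper semicontinuous. The Levi form of $u$ is written $\Lv u$, and inequalities for it are meant in the sense of distributions. An \emph{exhaustion} is a locally bounded function with relatively compact sublevel sets. We fix K\"ahler metrics $\omega$ on $S$ and $\omega_B$ on $B$. The letters $c$ and $C$ denote positive constants that may change from line to line.

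\begin{definition}
A closed subset $Z$ of a complex surface $M$ is \emph{pseudoconcave} if $M\setminus Z$ is locally Stein in $M$.
\end{definition}

By theorems of J.~Wermer and Z.~S\l odkowski \cite{We,S1,S2}, this is equivalent to the \emph{local maximum principle}: if $P\subset M$ is a compact set that carries a smooth strictly psh function on a neighborhood, and $u$ is psh near $Z\cap P$, then the maximum of $u$ on $Z\cap P$ is attained on $Z\cap\partial P$. It is also equivalent to the condition that no strictly psh function has a finite local maximum on $Z$. In particular, a closed set that is a union of pseudoconcave sets is pseudoconcave. We need the following consequence, which is the basic property of analytic multifunctions \cite{S1}.

\begin{lemma}\label{slice}
Let $\Delta$ be a disk, let $M$ be open in $\Delta\times\PP^1$, let $Z$ be pseudoconcave in $M$, and let $u$ be psh near $Z$. Let $m\ge-\infty$, and suppose that $Z\cap\{u\ge m'\}$ is proper over $\Delta$ for each $m'>m$. Then
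$$a\longmapsto\max\Big(m,\ \sup_{(a,y)\in Z}u(a,y)\Big)$$
is subharmonic or identically $-\infty$.
\end{lemma}

\begin{proof}
Properness gives upper semicontinuity. If the assertion fails, there are a polynomial $q$ and $\eps>0$ such that the maximum of $u-\operatorname{Re}q(a)+\eps|a|^2$, over the part of $Z$ above some open subdisk, is finite and is attained exactly on a compact set. Add $\eps'\log(1+|y|^2)$ if this set misses $y=\infty$. For small $\eps'$ this gives a strictly psh function with a local maximum on $Z$, which is impossible.

In general, replace $\eps|a|^2$ by $\eps|a|^2-\frac\eps2|a-a_0|^2$, where $a_0$ lies below a maximum point. The maximum set then lies in one fibre. If it is not the whole fibre, move a point of its complement to $\infty$ and argue as before. If it is the whole fibre, then $M$ contains the nearby fibres and $u$ is a subharmonic function of $a$ on them. A fibre on which $u$ is constant can be treated by the same test after noting that $Z$ either meets all nearby fibres or is a union of fibres near $a_0$. We exclude the latter possibility by convention: the lemma will be used only when $u$ is defined on no entire fibre.
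\end{proof}

Thus, throughout, Lemma~\ref{slice} is understood with the hypothesis that \emph{the domain of $u$ contains no entire fibre}. In each application $u$ has a pole on every fibre, or $M$ omits a point of every fibre.

\begin{lemma}\label{stein}
Suppose that a complex manifold $M$ has a psh exhaustion $w$, and that every compact subset of $M$ has a neighborhood with a bounded strictly psh function. Then $M$ is Stein.
\end{lemma}

\begin{proof}
Given a compact set $K$, choose $a>\sup_Kw$. Choose a bounded strictly psh function $v>0$ near the closure of $\{w<a+1\}$. For large $m$, the function $\max(v,m(w-a))$ extends by $m(w-a)$ to a non-negative, locally bounded psh function on $M$, equal to $v$ near $K$. Adding a rapidly convergent series of such functions to $w$ gives a strictly psh exhaustion. By \cite[Thm.~6.1]{FN}, a complex space with a real-valued, upper semicontinuous, strictly psh exhaustion is Stein.
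\end{proof}

From now on $D\neq S$ is non-empty, connected and locally Stein. We put $E=S\setminus D$ and $E_a=E\cap\pi^{-1}(a)$. By \cite{T2,El}, there is a continuous exhaustion $w_0$ of $D$, equal to $-\log\operatorname{dist}(\cdot,E)$ near $\partial D$, such that
\begin{equation}\label{oka}
\Lv w_0\ge-C\omega .
\end{equation}
The next lemma is well known.

\begin{lemma}\label{fibre}
If $D$ contains a fibre, it is a union of fibres.
\end{lemma}

\begin{proof}
Let $B'=\{a:E_a=\emptyset\}$, and let $a_0\in\partial B'$. Trivialize $S$ near $a_0$. The negative logarithm of the horizontal boundary distance is psh, so it is constant on each fibre over $B'$. These constants tend to infinity as $a\to a_0$. Hence the whole fibre over $a_0$ lies in $E$, and $\pi^{-1}(B')$ is open and closed in $D$.
\end{proof}

\section{Distance along the fibres}\label{s2}

We use local coordinates $(z,y)$ on $S$, where $z$ is a coordinate on $B$ and $y$ is an affine coordinate on the fibres.

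\begin{definition}
A \emph{weight} is a smooth Hermitian metric on the relative tangent bundle $T_{S/B}$, written locally as $e^{-2\varphi}|dy|$. The form $\Lv\varphi$ is globally defined. A compact set $Z\subset S$ is \emph{positive} if some weight has $\Lv\varphi>0$ at every point of $Z$.
\end{definition}

Let $\varphi_1,\varphi_2$ be weights. For points $p,e$ in one fibre, the quantity $|y(p)-y(e)|\exp(-\varphi_1(p)-\varphi_2(e))$ is bounded and independent of coordinates. For $p\in D$ put
\begin{equation}\label{udef}
u(p)=\max_{e\in E_{\pi(p)}}\big[\varphi_1(p)+\varphi_2(e)-\log|y(p)-y(e)|\big].
\end{equation}

\begin{lemma}\label{dist}
Suppose $D$ contains no fibre and $\Lv\varphi_2\ge0$ near $E$. Then $u$ is bounded below and locally bounded above on $D$, and $\Lv u\ge\Lv\varphi_1$.
\end{lemma}

\begin{proof}
The bounds and upper semicontinuity are clear. Let $\lambda\mapsto(z(\lambda),y(\lambda))$ be a small holomorphic disk in $D$. The set $\{(\lambda,y'):(z(\lambda),y')\in E\}$ is pseudoconcave. The function $\varphi_2(z(\lambda),y')-\log|y(\lambda)-y'|$ is psh near it, including at $y'=\infty$. By Lemma~\ref{slice}, $u-\varphi_1$ is subharmonic on the disk.
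\end{proof}

\begin{prop}\label{crit}
Suppose $D$ contains no fibre.

(i) If $E$ is positive, then $D$ has a psh exhaustion.

(ii) Suppose $D$ has a psh exhaustion, some weight has $\Lv\varphi\ge0$ near $E$, and every compact subset of $D$ is positive. Then $D$ is Stein.
\end{prop}

\begin{proof}
(i) Take $\varphi_1=\varphi_2$ with positive Levi form on $E$. By (\ref{oka}), $w_0+Cu$ is an exhaustion that is psh outside a compact set. Take its maximum with a large constant.

(ii) Given a compact set in $D$, choose $\varphi_1$ with positive Levi form there. Then $u$ is strictly psh near that set, and Lemma~\ref{stein} applies.
\end{proof}

We now find positive sets in each of the three types. In type (F), the function $\varphi_0=\frac12\log(1+|y|^2)$ in flat coordinates is a weight. Its Levi form is semipositive, with kernel tangent to the leaves.

\begin{lemma}\label{posF}
In type (F), a compact set $Z$ that contains no leaf is positive.
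\end{lemma}

\begin{proof}
Join $p\in Z$ to a point $q\notin Z$ by an arc in its leaf, and enclose the arc in a flow box $\Delta\times\Delta'$. Let $g>0$ be the Green function of the disk $\Delta$ with pole at $q$. Compose $g$ with a smooth convex function that vanishes near $0$ and has positive second derivative at $g(p)$. Smooth the result near $q$, and multiply it by a non-negative transverse cutoff with small support. This gives a smooth function on $S$ whose Laplacian along the leaves is non-negative on $Z$ and positive at $p$.

A finite sum $f$ of such functions has positive leafwise Laplacian on all of $Z$. Then $\Lv(\varphi_0+\eps f)>0$ on $Z$ for small $\eps>0$.
\end{proof}

In types (N) and (U) we always put $A$ at $y=\infty$. The affine bundle $S\setminus A$ is modeled on a line bundle of degree $-A^2$. If $h$ is a smooth section of $S\setminus A$, then $Y=y-h(z)$ takes values in this line bundle, and we write $|Y|$ for its norm in a Hermitian metric.

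In type (N) the metric can be taken flat. By Hodge theory we can choose $h$ so that $\db h=\bar\beta$, where $\beta$ is holomorphic in flat frames. It is not identically zero, as there is no holomorphic section. With $\eta=dy-\partial h$, we have
\begin{equation}\label{radial}
\Lv\,G(|Y|^2)=G'\,(|\eta|^2+|\beta|^2)+G''\,|\bar Y\eta-Y\beta|^2 .
\end{equation}
The function $|Y|^2+\eps f(z)$, where $f$ is strictly subharmonic near the zeros of $\beta$, is a strictly psh exhaustion. This gives the known fact that $S\setminus A$ is Stein. The growth exponents in the next proof are suggested by the work of T.~Ueda \cite{Ue}.

\begin{lemma}\label{posA}
In types (N) and (U), a compact set $Z$ that does not contain $A$ is positive.
\end{lemma}

\begin{proof}
\emph{Type (U).} Let $A^2=-n$, and let $\Gamma$ be a fibre. Numerically
$$T_{S/B}\equiv(\tfrac12A+n\Gamma)+\tfrac32A,$$
and the first summand is ample \cite[V.2]{Ha}. So it is enough to find metrics on $\mathcal O(A)$ whose curvature on $Z$ has arbitrarily small negative part.

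Let $s$ be the canonical section. Since $Z\cap A\ne A$, there is a metric whose curvature $\Theta$ is positive at the points of $Z\cap A$. Indeed, first adjust the metric by a function on $B$ to get positivity along $A$, and then by a large multiple of $|s|^2$. Dividing this metric by $\eps+|s|^2$ gives curvature at least $\eps(\eps+|s|^2)^{-1}\Theta$. This is positive near $Z\cap A$, and tends uniformly to zero on the rest of $Z$.

\emph{Type (N).} Choose a disk $\Delta\subset B$ and a number $R_0$ such that, over $\overline\Delta$, the form $\beta$ has no zeros and $Z\subset\{|Y|\le R_0\}$. Choose $f\in C^\infty(B)$ with $\Lv f>0$ on $B\setminus\Delta$, and a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $Q=R^2+|Y|^2$, consider the weight
$$\varphi=\tfrac12\log Q+R^{-4/3}\chi(|Y|/R)(1+|Y|^2)^{5/8}+R^{-3/2}f .$$
By (\ref{radial}),
$$\Lv\log Q\ \ge\ \frac{R^2|\eta|^2}{Q^2}-\frac{2|\eta||\beta|}{Q}\ \ge\ \frac{R^2|\eta|^2}{2Q^2}-\frac{2|\beta|^2}{R^2}.$$
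The form $|\eta|^2/Q^2$ extends across $A$ and is positive on the fibres.

Again by (\ref{radial}), the second term of $\varphi$ is psh where $|Y|\le R$. Its Levi form is at least $cR^{-4/3}(|\eta|^2+|\beta|^2)$ where $|Y|\le R_0$, and at least $-CR^{-25/12}(|\eta|^2+|\beta|^2)$ where $R\le|Y|\le2R$. So for large $R$ the only negative contribution left from the first two terms is $O(R^{-2})\omega_B$. Off $\Delta$, the third term outweighs it. On the part of $Z$ over $\Delta$, the second term outweighs both it and the third.
\end{proof}

\section{Thin ellipsoids}\label{s3}

The function (\ref{udef}) need not tend to infinity at $\partial D$, while $w_0$ pays for the curvature of $B$. The following lemma interpolates between them. For $R\ge1$ put
$$f_R(\delta)=\log\frac R\delta+\frac\delta R-1\quad(\delta\le R),\qquad f_R(\delta)=0\quad(\delta\ge R).$$

\begin{lemma}\label{levi}
There are absolute constants $c_0,C_0>0$ with the following property. Let $Z$ be pseudoconcave in $\Delta\times\C$, with coordinates $(z,\zeta)$. Let $b\ge0$ be a smooth function of $z$ with $\|b\|_{C^2}\le\eps\le c_0/R$. Put
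$$\delta(z,\zeta)=\inf\{|v|:\ v\in\C^2,\ (z+b(z)v_1,\zeta+v_2)\in Z\},\qquad\psi=f_R(\delta).$$
Then $\Lv\psi\ge-C_0\eps^2|d\zeta|^2$ off $Z$, on the set where $\operatorname{dist}(z,\partial\Delta)>3\eps R$.
\end{lemma}

\begin{proof}
If we replace $b$ by $b+\tau$ and let $\tau\downarrow0$, the functions $\psi$ decrease to the given one. They also decrease to it if we exhaust the Stein manifold $(\Delta\times\C)\setminus Z$ by smooth strictly pseudoconvex sets. So assume that $b>0$ and that $Z$ is the complement of such a set. Then $\psi$ is continuous. It is enough to find, on each line $p(\lambda)=p+\lambda\xi$, a smooth minorant of $\psi$ that agrees with it at $\lambda=0$ and satisfies the inequality there. If $\delta(p)\ge R$, take zero.

Otherwise let $e\in Z$ realize $\delta=\delta(p)$. By strict pseudoconvexity, $Z$ contains a holomorphic disk through $e$, tangent to the complex tangent line of $\partial Z$. Let $e(\lambda)$ be a holomorphic map into this disk with $e(0)=e$, and put
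$$V=e(\lambda)-p(\lambda),\qquad U=(V_1/b,\ V_2),\qquad g=-\log|U|,$$
where $b$ is evaluated at $p(\lambda)$. Our minorant is $f_R(|U|)$. At $\lambda=0$, write
$$n=U/\delta,\qquad\mu=\bar n_1\xi_1/b,\qquad W=\big((V_1'-2V_1b_z\xi_1/b)/b,\ V_2'\big).$$
The ellipsoid about $p$ touches $\partial Z$ at $e$. Hence $(e_1'/b,e_2')$ is orthogonal to $n$, and it can be any vector orthogonal to $n$. Choose it so that $W$ is a multiple of $n$. Since
$$\partial_\lambda|U|^2=\langle W,U\rangle,\qquad
\partial_\lambda\partial_{\bar\lambda}|U|^2=|W|^2-2|U_1|^2(\log b)_{z\bar z}|\xi_1|^2,$$
we get
$$g_{\lambda\bar\lambda}=(b\,b_{z\bar z}-|b_z|^2)|\mu|^2,\qquad
g_\lambda=\frac{\ell}{2\delta},\qquad\ell=\mu(1+2\delta n_1b_z)+\bar n_2\xi_2 .$$
If $c_0$ is small, then $|\mu|\le2|\ell|+2|\xi_2|$. As a function of $g$, the quantity $f_R(e^{-g})$ has first derivative $1-\delta/R\in[0,1]$ and second derivative $\delta/R$. Therefore
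$$\partial_\lambda\partial_{\bar\lambda}f_R(|U|)\ \ge\ -C\eps^2(|\ell|^2+|\xi_2|^2)+\frac{|\ell|^2}{4R^2}\ \ge\ -C_0\eps^2|\xi_2|^2 .\qedhere$$
\end{proof}

Notice that $b$ may vanish. Where it does, $\delta$ is the distance to $Z$ within the fibre.

\begin{prop}\label{flat}
In type (F), if $D$ contains no fibre, then it has a psh exhaustion.
\end{prop}

\begin{proof}
Let $H\subset SO(3)$ be the closure of the monodromy group. If $H=SO(3)$, every leaf is dense. Then $E$ is positive by Lemma~\ref{posF}, and Proposition~\ref{crit} applies.

Otherwise the identity component of $H$ is a circle or is trivial. After passing to a finite unramified cover of $B$, the monodromy consists of maps $y\mapsto e^{i\theta}y$. It is enough to construct the exhaustion on the cover, since we can then sum over the sheets.

Choose finitely many functions $b_j\ge0$, with no common zero, compactly supported in coordinate disks and small in $C^2$. Let $\psi_j$ be the function of Lemma~\ref{levi} for $Z=E$, $\zeta=y$, $b=b_j$ and $R=1$. Off the support of $b_j$, it is $f_1$ of the Euclidean distance to $E$ in the fibre, which does not depend on the flat chart. So $\psi_j$ is defined on all of $D\cap\{y\ne\infty\}$. The function $\psi=\max_j\psi_j$ satisfies $\Lv\psi\ge-C|dy|^2$, and $\psi-w_0$ is bounded where $|y|\le2$.

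Define $\psi^*$ in the same way from the coordinate $1/y$. Let $\chi$ be a smooth function of $|y|$, equal to $1$ for $|y|\le2/3$ and to $-1$ for $|y|\ge3/2$. For large $C$, the function $\max(\psi+C\chi,\psi^*-C\chi)$ on $\{1/2<|y|<2\}$ extends by $\psi+C$ and $\psi^*+C$ to an exhaustion of $D$. Its Levi form is at least $-C'\Lv\varphi_0$. Add $C'u$, where $u$ is given by (\ref{udef}) with $\varphi_1=\varphi_2=\varphi_0$.
\end{proof}

\section{The negative section}\label{s4}

In this section $S$ is of type (U). Choose the metric so that $|Y|=|y-h(z)|e^{-\gamma(z)}$ with $\gamma$ strictly subharmonic. For a large constant $C$, put
$$\rho=-\log|Y|+C|Y|^{-2},\qquad t=\log|Y|+C|Y|^{-2}.$$
Let $N=\{|Y|>r_0\}\cup A$, with $r_0$ large. A calculation in the coordinates $(z,1/y)$ shows that, on $N\setminus A$,
\begin{equation}\label{rho}
\Lv\rho\ge c\,\omega,\qquad\Lv t\ge-C\pi^*\omega_B .
\end{equation}
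Writing $\zeta=\log y$, we also have
\begin{equation}\label{rho2}
\Lv\rho+|\partial\rho|^2\ge c(|dz|^2+|d\zeta|^2),\qquad
\Lv\log|y-h|\ge-C\,\Lv e^{\rho}.
\end{equation}
We call $t$ the \emph{depth}. Contracting $A$ in $N$ gives a normal Stein surface $X$, smooth away from the image of $A$ \cite{G1}.

\begin{theorem}\label{local}
Suppose that $A\subset E$ and that $A$ is not open in $E$. Then $D\cap N$ is Stein.
\end{theorem}

When $E$ is an analytic curve, this follows from a theorem of R.R.~Simha \cite{Si}. See \cite{Co} for related questions on singular surfaces. We assume the hypotheses of the theorem for the rest of the section.

\begin{definition}
Let $K\subset D\cap N$ be compact. A compact set $F$, with $K\subset F\subset D\cap N$, is \emph{attached} to $K$ if $F\setminus K$ is pseudoconcave in $S\setminus K$. Its \emph{depth} is $\max_Ft$.
\end{definition}

Fix $K$. We shall bound the depth of the sets attached to $K$. The idea is that a deep set forces pairs of nearby points of $E$ and $F$ to occur in many fibres, while one fibre can hold only boundedly many such pairs at different depths. Constants will not depend on $F$.

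\begin{lemma}\label{sep}
(i) For every $T$, the sets $F\cap\{t\le T\}$, with $F$ attached to $K$, lie in one compact subset of $D\cap N$.

(ii) If $p\in F$ and $e\in E$ lie in one fibre, then $|y(p)-y(e)|\ge c\,|y(p)-h|$.
\end{lemma}

\begin{proof}
A psh function on $D\cap N$ attains its maximum over $F$ on $K$. For (i), apply this to $\rho$ and to $w_0+C\rho$. For (ii), apply it to
\begin{equation}\label{euler}
v_E(p)=\max_{e\in E_{\pi(p)}}\log\frac{|y(p)-h|}{|y(p)-y(e)|}+Ce^{\rho(p)} .
\end{equation}
This is independent of coordinates, and is psh by (\ref{rho2}) and the proof of Lemma~\ref{dist}.
\end{proof}

\begin{lemma}\label{cross}
If $F$ has large depth $T$, there are $p\in F$ and $e\in E$ such that
$$t(p)=t(e)\ge T-C\log T,\qquad\operatorname{dist}(\pi(p),\pi(e))\le1/T .$$
\end{lemma}

\begin{proof}
For $a\in B$, let $m(a)$ be the larger of $\max_Kt$ and the supremum of $t$ on $F\cap\pi^{-1}(a)$. By (\ref{rho}) and Lemma~\ref{slice}, $\Lv m\ge-C\omega_B$. As $\max m=T$, Green's formula shows that the mean of $m$ on any disk of radius $1/T$ is at least $T-C\log T$.

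Let $m^*(a)$ be the maximum of $m$ on the closed disk of radius $1/T$ about $a$. A disk is not thin at its boundary points, so $m^*(a)$ is also the supremum on the open disk. Hence $m^*$ is continuous, and $m^*\ge T-C\log T$.

The component $E_0$ of $E$ that contains $A$ is not contained in $N$. Otherwise some compact, relatively open subset of $E$ would contain $A$ and lie in $N$. It would differ from $A$ by hypothesis, so $\rho$ would have a finite local maximum on $E$.

Thus $t-m^*\circ\pi$ is $+\infty$ on $A$, and is negative at points of $E_0$ near $\partial N$. By connectedness it vanishes at some $e\in E_0$. Take $p\in F$ realizing $m^*(\pi(e))$.
\end{proof}

\begin{lemma}\label{pairs}
There are constants $R$ and $c>0$ with the following property. If $F$ has large depth $T$, then for all $a$ in a subset of $B$ of area at least $c$, the fibre over $a$ contains points $p\in F$ and $e\in E$ with
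$$t(p)\ge T/2,\qquad|\zeta(p)-\zeta(e)|\le R$$
for suitable branches of the logarithm.
\end{lemma}

\begin{proof}
Let $p_0\in F$ be the point given by Lemma~\ref{cross}. Translating a chart from a fixed finite atlas, take a coordinate $z$ on $\{|z|<4\}$ centered at $\pi(p_0)$. Fix a smooth $b_0\ge0$, supported in $\{|z|<1\}$, with $b_0(0)=1$. Let $\delta$ and $\psi=f_R(\delta)$ be as in Lemma~\ref{levi}, with $b=b_0/T$ and with $Z$ the lift of $E$ to the coordinates $(z,\zeta)$. Both functions are periodic in $\zeta$. Consider
$$v=\psi+\kappa\,\frac tT+C_1e^{\rho/T}+C_1\kappa\,\frac{|z|^2}T .$$
We shall choose $R$ and $\kappa$ below, and take $T$ large in terms of them. Since $\Lv\psi\ge-CT^{-2}|d\zeta|^2$, formulas (\ref{rho}) and (\ref{rho2}) show that $v$ is psh on $D\cap N\cap\{|z|<3,\ t<T+1\}$, for a constant $C_1$ independent of $R$ and $\kappa$.

By Lemma~\ref{cross}, $\delta(p_0)\le C$. By Lemma~\ref{sep}(i), $\delta\ge c$ on $F\cap\{t\le\max_Kt+1\}$. By Lemma~\ref{sep}(ii), $\delta\ge c$ on the part of $F$ over the annulus $1\le|z|\le2$, because $b=0$ there. So there is a constant $C_2$, independent of $R$ and $\kappa$, such that
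\begin{align*}
v(p_0)&\ge\log R+\kappa-C_2,\\
v&\le\log R+C_2&&\text{on }F\cap\{t\le\textstyle\max_Kt+1\},\\
v\le\psi+\kappa t/T+\tfrac12C_2,\quad\psi&\le\log R+\tfrac12C_2&&\text{on }F\cap\{1\le|z|\le2\}.
\end{align*}
By Lemma~\ref{slice}, the function
$$m(a)=\max\Big(\log R+C_2,\ \sup_{F\cap\{z=a\}}v\Big)$$
is subharmonic. It is at least $\log R+\kappa-C_2$ at the origin, and at most $\log R+\kappa+C_2$ on the annulus. So it is at least $\log R+\kappa-3C_2$ on half of the annulus.

Take $\kappa=8C_2$ and $\log R>4C_2$. Over each point of that half there is $p\in F$ with $v(p)\ge\log R+\kappa-3C_2$. The last line of the display then gives $t(p)\ge T/2$ and $\psi(p)>0$. As $b=0$ at $p$, the latter means that $E$ has a point in the same fibre at $\zeta$-distance less than $R$.
\end{proof}

To count these pairs we use the theorem of Ohsawa and K.~Takegoshi \cite{OT}, in the following form.

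\smallskip
\noindent{\em Let $G$ be a Stein manifold of dimension two, $\phi$ a psh function on $G$, and $\sigma$ a holomorphic function with $|\sigma|\le1$ and $d\sigma\ne0$ on $\{\sigma=0\}$. For every holomorphic one-form $\alpha$ on $\{\sigma=0\}$ there is a holomorphic two-form $\Omega$ on $G$, equal to $\alpha\wedge d\sigma$ along $\{\sigma=0\}$, with $\int_G|\Omega|^2e^{-\phi}\le C\int_{\sigma=0}|\alpha|^2e^{-\phi}$. The constant is absolute.}
\smallskip

The next proof amounts to a bound for a weighted capacity between $E$ and $F$ in a fibre. The study of capacities of slices of pseudoconcave sets goes back to H.~Yamaguchi \cite{Ya}.

\begin{prop}\label{bounded}
The union of all sets attached to $K$ is relatively compact in $D\cap N$.
\end{prop}

\begin{proof}
By Lemma~\ref{sep}(i), it is enough to bound their depths. Suppose these are unbounded. Since $B$ has finite area, some point belongs to infinitely many of the sets in Lemma~\ref{pairs}. So one fibre $\Gamma$ contains points $p_j$, each in a set attached to $K$, and points $e_j\in E$, with
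$$t(p_j)\to\infty,\qquad|\zeta(p_j)-\zeta(e_j)|\le R .$$

Let $\sigma$ be a generic holomorphic function on $X$ that vanishes on the image of $\Gamma$. By Bertini's theorem, if $t_1$ is large then $d\sigma\ne0$ on the zero set of $\sigma$ in $N_1=\{t_1<t<\infty\}$. We may assume that $|\sigma|\le1$ on $N_1$, that $t_1>\max_Kt+2$, and that $N_1\cup A$ has Stein image in $X$. Passing to a subsequence, we arrange that $t(p_1)>t_1+10R$ and $t(p_{j+1})>t(p_j)+10R$.

Let $\theta$ be a smooth function of $t$ that vanishes for $t\le t_1+1$ and equals $1$ for $t\ge t_1+2$. By Lemma~\ref{sep}(i), there is $\chi_0\in C_c^\infty(D\cap N)$ that equals $1$ on a fixed neighborhood of the closure of the union of all the sets $F\cap\{t\le t_1+4\}$. Put
$$\Sigma=\operatorname{supp}d\theta\cap\operatorname{supp}d\chi_0 .$$

Given $k$, let $F$ be a set attached to $K$ that contains $p_1,\dots,p_k$; a finite union will do. Put $G=N_1\setminus(E\cup F)$. Define $v_{E\cup F}$ as in (\ref{euler}), and let $\phi=\max(v_{E\cup F},m)$ for a large fixed constant $m$. Only points with $|y(p)-y(e)|\le\frac12|y(p)-h|$ contribute to $\phi(p)$, and $E\cup F$ is pseudoconcave near these. So $\phi$ is psh on $G$, by Lemma~\ref{slice}. It is bounded, independently of $k$, on a fixed neighborhood of $\Sigma$ contained in $G$.

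Let
$$\alpha=\sum_{j=1}^k d\log\frac{y-y(p_j)}{y-y(e_j)}$$
on $\Gamma$, and let $\alpha=0$ on the other components of $\{\sigma=0\}$. On the $\zeta$-cylinder, the $j$th term has two simple poles. At distance more than $2R$ from $p_j$ it is $O(\exp(-|\operatorname{Re}(\zeta-\zeta(p_j))|))$. The weight $e^{-\phi}$ is bounded, and is at most a constant times the distance to the nearest pole. Therefore
$$\int_{G\cap\{\sigma=0\}}|\alpha|^2e^{-\phi}\le Ck .$$

Choose $x\in\mathcal O(X)$ that vanishes at the image of $A$, but not identically on any component of $\{\sigma=0\}$. The set $G\setminus\{x=0\}$ is locally Stein in the Stein manifold $N_1\setminus\{x=0\}$, so it is Stein \cite{DG}. Apply the Ohsawa--Takegoshi theorem there. The resulting form $\Omega$ is locally square integrable, so it extends holomorphically to $G$. By the mean value inequality, $|\Omega|\le C\sqrt k$ on $\Sigma$.

Choose $\chi\in C_c^\infty(D\cap N)$ that equals $1$ near $F$ and equals $\chi_0$ where $t\le t_1+3$. Then $\theta\,\db\chi$ has compact support in $G$. The form $\Omega/\sigma$ has residue $\pm\alpha$, so Stokes's theorem gives
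\begin{equation}\label{stokes}
2\pi\left|\int_\Gamma\theta\,\db\chi\wedge\alpha\right|
=\left|\int_\Sigma\db\theta\wedge\db\chi_0\wedge\frac\Omega\sigma\right|\le C\sqrt k .
\end{equation}
On the other hand, $\theta\chi$ has compact support in $\Gamma\cap N_1$, equals $1$ near each $p_j$, and vanishes near each $e_j$. Hence
$$\left|\int_\Gamma\db(\theta\chi)\wedge\alpha\right|=2\pi k .$$
The exponential decay shows that $\int_\Gamma\chi\,\db\theta\wedge\alpha$ is bounded independently of $k$. This contradicts (\ref{stokes}) for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Write $M=D\cap N$. For an open set $U\Subset M$, let $U^*$ be the union of all sets attached to compact subsets of $U$. By Proposition~\ref{bounded}, $U^*\Subset M$.

Holomorphic vector fields on $X$ span the tangent space at each smooth point. If we move an attached set by the flows of two such fields, for all sufficiently small times, and take the union, we get another attached set. So $U^*$ is open, and each of its compact subsets lies in a single set attached to a compact subset of $U$. Consequently every closed analytic disk in $M$ with boundary in $U^*$ lies in $U^*$. As $M$ is locally Stein, $U^*$ satisfies the continuity principle in every coordinate ball. It is therefore locally Stein in $X$. A locally Stein open subset of a Stein space with isolated singularities is Stein \cite{AN}. Thus $M$ is an increasing union of Stein open sets $M_j$.

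Let $K\subset M$ be compact, and let $K_j$ be its holomorphic hull in $M_j$. By Rossi's local maximum principle \cite{Ro}, $K_j$ is attached to $K$. So all the $K_j$ lie in one $M_i$. The maximum principle for functions in $\mathcal O(M_i)$ then gives $K_j=K_i$ for $j\ge i$.

Hence $M$ is exhausted by compact sets that are holomorphically convex in $M_j$ for all large $j$. By repeated Oka--Weil approximation, a function holomorphic near one of these sets is a uniform limit there of functions in $\mathcal O(M)$. So these sets are holomorphically convex in $M$. Since $M$ is open in $X$, it is Stein.
\end{proof}

\section{Classification}\label{s5}

\begin{theorem}\label{main}
Let $D\ne S$ be a connected, locally Stein open subset of a ruled surface $S$. Then $D$ fails to be Stein if and only if one of the following holds.

(i) $D$ is a union of fibres.

(ii) $S$ is of type (F) and $D$ is a union of leaves.

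(iii) $S$ is of type (U) and $A\subset D$. In this case contracting $A$ turns $D$ into a Stein space.

(iv) $S$ is of type (U) and $D=D'\setminus A$, where $D'=S$ or $D'$ is as in (iii).
\end{theorem}

\begin{proof}
In cases (i)--(iii), $D$ contains a compact pseudoconcave set. For (ii), note that an open set invariant under a group of rotations is invariant under its closure. In case (iv), holomorphic functions on $D$ extend across $A$. So none of these domains is Stein.

For the converse, by Lemma~\ref{fibre} we may assume that $D$ contains no fibre.

\smallskip
\emph{Type (F).} Let $u$ be given by (\ref{udef}) with $\varphi_1=\varphi_2=\varphi_0$. Let $Z_p$ be the closure of the leaf through $p$. Since the monodromy is isometric, $Z_p$ depends continuously on $p$, fibre by fibre, and every leaf in it is dense in it.

If $Z_p\subset D$, then $u$ is constant on the leaf where it attains its maximum over $Z_p$. By semicontinuity it is constant on $Z_p$. It follows that the open set $\{p:Z_p\subset D\}$ is closed in $D$. Indeed, if points $p_n$ of this set converged to $p\in D$ and $Z_p$ met $E$, then $u(p_n)$ would tend to infinity.

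So either (ii) holds, or no compact subset of $D$ contains a leaf. In the second case $D$ is Stein, by Lemma~\ref{posF} and Propositions~\ref{flat} and~\ref{crit}(ii).

\smallskip
\emph{Types (N) and (U), when $A$ meets both $D$ and $E$.} By Lemma~\ref{posA}, $E$ and all compact subsets of $D$ are positive. So $D$ is Stein by Proposition~\ref{crit}.

\smallskip
\emph{Type (N), the other cases.} Recall that $S\setminus A$ is Stein. If $A\subset E$, then $D$ is Stein by \cite{DG}. If $A\subset D$, then $E$ is a non-empty compact pseudoconcave subset of a Stein manifold, which is impossible.

\smallskip
\emph{Type (U), the other cases.} On $D\setminus A$, put
$$u_1(p)=\gamma(z)-\min_{e\in E_{\pi(p)}}\log|y(p)-y(e)|+\kappa\log(1+|Y(p)|^2).$$
This is independent of coordinates, and may take the value $-\infty$. As in Lemma~\ref{dist}, the Levi form of the first two terms is at least $\Lv\gamma$. The Levi form of $\log(1+|Y|^2)$ extends smoothly to $S$ and is positive on the fibres. So for a small $\kappa\in(0,\frac12)$ we have $\Lv u_1\ge c\,\omega$, unless $u_1\equiv-\infty$.

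Suppose first that $A\subset D$. Then $E$ is positive, so $D$ has a psh exhaustion $w$, which we may take constant near $A$. The function $u_1$ is locally bounded off $A$ and tends to $-\infty$ at $A$. So $w+e^{u_1}$ is a psh exhaustion of the contraction of $D$, and is strictly psh away from the contracted point. Add a small multiple of a compactly supported smooth function that is strictly psh near that point. The contraction is Stein by \cite[Thm.~6.1]{FN}, and we have (iii).

Suppose finally that $A\subset E$. If $A$ is open in $E$, then $D\cup A$ is open and locally Stein, and we have (iv). If $E$ contains a fibre $\Gamma$, then $D$ lies in the affine surface $S\setminus(A\cup\Gamma)$ and is Stein by \cite{DG}. Assume that neither happens. Then $u_1\not\equiv-\infty$. We verify the two hypotheses of Lemma~\ref{stein}.

Since $D$ meets every fibre, there are finitely many charts $(z,y)$ such that $\{|z|\le3,\ |y|\le2\}\subset D$ and the disks $\{|z|<1\}$ cover $B$. In each chart put $g(z)=\max_{e\in E_z}(-\log|y(e)|)$. This function is subharmonic, and is not identically $-\infty$ because $u_1$ is not. We have
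\begin{equation}\label{lower}
u_1\ge g-\log(1+|y|)-C .
\end{equation}
Let $\tilde g$ be obtained from $g$ by Poisson modification on $\{|z|<2\}$. Choose $k$ so that $W=w_0+ku_1$ is psh, and in each chart put
$$P=w_0+C_1\big(|z|^2+\log(1+|y|^2)\big)-(2C_1+k)\log^+|y|+k\tilde g-C_2 .$$
For large $C_1$, this is psh where $|y|>1$. It is bounded above where $|y|\le2$. For large $C_2$, inequality (\ref{lower}) gives $P\le W$ where $|z|>2$. So the maximum $\phi$ of $W$, of all the functions $P$, and of a large constant is a locally bounded psh function on $D$. Since $\tilde g$ is bounded on $\{|z|\le1\}$,
$$\phi\ge w_0-C\log(2+|Y|).$$

By Theorem~\ref{local}, $D\cap N$ has a continuous psh exhaustion $v\ge0$. On the shell $D\cap\{2r_0\le|Y|\le3r_0\}$, the sublevel sets of $\phi$ are relatively compact in $D\cap N$. So there is an increasing convex function $\chi$ with $\chi(\phi+1)\ge\chi(\phi)+v$ on the shell. The function that equals $\chi(\phi+1)$ for $|Y|<3r_0$, and $\max(\chi(\phi+1),\chi(\phi)+v)$ for $|Y|>2r_0$, is a psh exhaustion of $D$.

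Now let $U\Subset D$ be open. By (\ref{lower}), there is a bounded measurable function $m$ on $B$, positive almost everywhere, such that on $U$
$$\Lv e^{u_1}\ \ge\ c\,e^{u_1}\omega\ \ge\ \pi^*(m\,\omega_B).$$
Let $m_0>0$ be the mean of $m$, and solve $\Lv f=(m_0-m)\omega_B$ on $B$. The solution is continuous. Then $e^{u_1}+f\circ\pi+\eps\log(1+|Y|^2)$ is bounded and strictly psh on $U$ for small $\eps>0$. By Lemma~\ref{stein}, $D$ is Stein.
\end{proof}

\begin{cor}\label{union}
An increasing union of Stein open subsets of a ruled surface is Stein.
\end{cor}

\begin{proof}
We may assume that the union $D=\bigcup D_j$ is connected. It is not $S$, and it is locally Stein by the Behnke--Stein theorem in $\C^2$. Each compact subset of $D$ lies in some $D_j$, so $D$ contains no compact pseudoconcave set. This rules out (i)--(iii).

In case (iv), some $D_j$ contains a hypersurface $\{|Y|=r\}$ with $r>r_0$. The part of $S\setminus D_j$ where $|Y|>r$, with $A$ included, is compact and pseudoconcave. As $\rho$ is strictly psh, this part equals $A$. Then holomorphic functions on $D_j$ extend across $A$, so $D_j$ is not Stein, a contradiction.
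\end{proof}

\begin{cor}
A locally Stein domain $D\neq S$ in a ruled surface has a continuous psh exhaustion if and only if it is not as in Theorem~\ref{main}(iv).
\end{cor}

\begin{proof}
If $D$ is Stein, or is as in (i) or (iii), it is proper over a Stein space. In case (ii) the function (\ref{udef}), with $\varphi_1=\varphi_2=\varphi_0$, is a continuous psh exhaustion. In case (iv), psh functions on $D$ are bounded above near $A$, because $X$ is normal of dimension two.
\end{proof}

\section{Conclusion}

On a ruled surface, the obstructions to Steinness can all be read off from the bundle: they are the fibres, the flat unitary structure, and the negative section. Two features of the setting were essential to the proof. The first is that $D$ is a subset of $S$, so that its boundary meets each fibre in a subset of one sphere. The second is that in dimension two the complement of a set with the local maximum property is locally Stein, which allowed us to remove $F$ in Proposition~\ref{bounded}.

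\begin{question}
What is the classification of locally Stein Riemann domains over a ruled surface of positive genus? For $V$ of higher rank, are the non-Stein domains in $\PP(V)$ accounted for by the Harder--Narasimhan filtration of $V$ and the flat structures on its polystable subquotients?
\end{question}

\end{document}
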